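\documentclass[reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{example*}{Example}

\numberwithin{equation}{section}
\newcommand{\ob}[2]{\overline{{#1 \brack #2}}}
\allowdisplaybreaks

\begin{document}

\title[Log concavity of over-$(q,t)$-binomial coefficients]{Over-$(q,t)$-binomial coefficients: an inductive proof of $(q,t)$-log concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dousse and Kim showed that the generating functions for overpartitions inside a rectangle are strongly $(q,t)$-log concave, by composing two involutions on pairs of overpartitions. We give a short proof which needs no map on pairs: the difference in question is a sum of two $2\times 2$ determinants, and these are non-negative by induction because they inherit the Pascal recurrence. The same method allows a power of $q$ to be inserted in the inequality, in the best possible range. The recurrence also yields a short proof of Dousse and Kim's identity for a finite theta function.
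\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_k := (1-a)(1-aq)\cdots(1-aq^{k-1})$. The Gaussian polynomial
\[
{m+n \brack n}_q = \frac{(q)_{m+n}}{(q)_m (q)_n}
\]
enumerates, by size, the partitions with at most $n$ parts, each at most $m$. In an overpartition \cite{CL}, one is also free to overline the final copy of each part size. Dousse and Kim \cite{DK1,DK2} studied the corresponding \emph{over-$(q,t)$-binomial coefficients}
\[
\ob{m+n}{n}_{q,t} := \sum_{\lambda} t^{o(\lambda)} q^{|\lambda|}.
\]
Here $\lambda$ runs over the overpartitions with at most $n$ parts, each at most $m$, while $|\lambda|$ is the sum of the parts and $o(\lambda)$ is the number of overlined parts. These polynomials reduce to Gaussian polynomials at $t=0$ and to Delannoy numbers at $q=t=1$.

Butler \cite{Butler} and Krattenthaler \cite{Kratt} proved that Gaussian polynomials are strongly $q$-log concave. Our purpose is to give a simple proof of the following extension of their result.

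\begin{theorem}[{\cite[Theorem 1.5]{DK2}}]\label{thm:main}
If $0<k\le \ell<n$, then all the coefficients of
\[
\ob{n}{k}_{q,t}\,\ob{n}{\ell}_{q,t}-\ob{n}{k-1}_{q,t}\,\ob{n}{\ell+1}_{q,t} \ \in\ \mathbb{Z}[q,t]
\]
are non-negative.
\end{theorem}

The proof in \cite{DK2} adapts Butler's injection. Two overpartitions are cut at an index which depends on the overlines, and their initial segments are shifted and exchanged. One checks that the results are overpartitions, that the operation is an involution, and that it changes the bounding rectangles correctly; it is then applied a second time to the conjugates. Ghemit and Ahmia \cite{GA} later treated overpartition analogues of $q$-bi$^s$nomial coefficients, also by combinatorial means (see the account in \cite{KAAM}). Related total positivity theorems for weighted Delannoy arrays were obtained by Brenti \cite{Brenti} and by Cui and Zhu \cite{CZ}.

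Our proof uses only the symmetry and the Pascal recurrence of over-$(q,t)$-binomial coefficients, both of which we prove below. Its one lemma concerns a $2\times2$ determinant whose two columns are indexed by two rectangles. Either the columns are equal, or we can apply the recurrence to one of them without leaving the range of the lemma. Overlined parts cause no difficulty, since they only add a third non-negative term to the recurrence.

Two ideas are borrowed. Proving $q$-log concavity by induction from a Pascal recurrence, after strengthening the statement, is the method of Sagan \cite{Sagan}, who applied it to Gaussian polynomials, $q$-Stirling numbers and symmetric functions. The intermediate product through which we pass is the one that lies between the two involutions of \cite{Butler,DK2}. Moreover, special cases of our lemma have been proved by injections, in \cite[Theorem 6.2]{DK2} and, for $t=0$, in \cite[Lemma 3.1]{Ji}. What we contribute is the short argument for general $t$.

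One further induction gives a stronger statement.

\begin{theorem}\label{thm:shift}
If $0<k\le \ell<n$ and $0\le r\le 2(\ell-k+1)$, then all the coefficients of
\[
\ob{n}{k}_{q,t}\,\ob{n}{\ell}_{q,t}-q^r\,\ob{n}{k-1}_{q,t}\,\ob{n}{\ell+1}_{q,t}
\]
are non-negative. This fails for every larger $r$.
\end{theorem}

The case $t=0$ is known; see for instance \cite[Lemma 3.2]{Ji}, where it is derived from the unimodality of Gaussian polynomials.

Dousse and Kim used another involution, of Franklin type and with many cases, to establish the next identity. This too can be replaced by the recurrence.

\begin{theorem}[{\cite[Theorem 1.3]{DK2}}]\label{thm:theta}
Let $n\ge0$. The sum $\sum_{k=0}^n(-1)^k\,\ob{n}{k}_{q,1}$ vanishes for odd $n$, and equals $\sum_{|j|\le n/2}(-1)^jq^{j^2}$ for even $n$.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:basic} establishes the symmetry and the recurrence, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:shift} and~\ref{sec:theta}, on which that proof does not depend, are devoted to Theorems~\ref{thm:shift} and~\ref{thm:theta}.

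\section{Basic properties}\label{sec:basic}

For $m,n\ge0$ we abbreviate
\[
F(m,n):=\ob{m+n}{n}_{q,t},
\]
and we set $F(m,n):=0$ if $m<0$ or $n<0$. For $P,Q\in\mathbb{Z}[q,t]$, the notation $P\succeq Q$ means that $P-Q$ has non-negative coefficients. The following two facts are recorded in \cite{DK2}.

\begin{proposition}\label{prop:basic}
We have $F(m,n)=F(n,m)$. Moreover, if $m,n\ge0$ and $(m,n)\ne(0,0)$, then
\begin{equation}\label{eq:pascal}
F(m,n)=F(m-1,n)+q^mF(m,n-1)+tq^mF(m-1,n-1).
\end{equation}
\end{proposition}

\begin{proof}
An overpartition is a Ferrers diagram in which some corner cells are marked, so transposing the diagram gives the symmetry.

If exactly one of $m,n$ is zero, both sides of \eqref{eq:pascal} equal $1$. Otherwise, an overpartition counted by $F(m,n)$ either has no part of size $m$, or begins with a non-overlined $m$, or begins with $\overline{m}$, which is then its only part of size $m$. Deleting the first part in the last two cases gives the three terms of \eqref{eq:pascal}.
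\end{proof}

\section{The inductive proof of Theorem \ref{thm:main}}\label{sec:main}

For integers $a,k,b,\ell$, put
\[
\Delta(a,k;b,\ell):=F(a,k)F(b,\ell)-F(a,k-1)F(b,\ell+1).
\]

\begin{lemma}\label{lem:key}
If $a\ge b$ and $k\le\ell+1$, then $\Delta(a,k;b,\ell)\succeq0$.
\end{lemma}

\begin{proof}
If $k\le0$ or $b<0$, the subtracted product is zero and the claim is clear. So assume that $k\ge1$ and $b\ge0$. Then all four indices are non-negative, and we use induction on their sum.

If $a>b$, then $a\ge1$, and applying \eqref{eq:pascal} to $F(a,k)$ and $F(a,k-1)$ gives
\[
\Delta(a,k;b,\ell)=\Delta(a-1,k;b,\ell)+q^a\Delta(a,k-1;b,\ell)+tq^a\Delta(a-1,k-1;b,\ell).
\]
If $k\le\ell$, then $\ell\ge1$, and applying \eqref{eq:pascal} to $F(b,\ell)$ and $F(b,\ell+1)$ gives
\[
\Delta(a,k;b,\ell)=\Delta(a,k;b-1,\ell)+q^b\Delta(a,k;b,\ell-1)+tq^b\Delta(a,k;b-1,\ell-1).
\]
In either case, the three quadruples on the right satisfy the hypotheses of the lemma and have a smaller sum, so $\Delta(a,k;b,\ell)\succeq0$. The only case left is $a=b$ and $k=\ell+1$, where $\Delta(a,k;b,\ell)=0$.
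\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a=n-k$ and $b=n-\ell$, so that $a\ge b$. By the symmetry of $F$,
\[
F(a,k)F(b,\ell)-F(a+1,k-1)F(b-1,\ell+1)=\Delta(a,k;b,\ell)+\Delta(\ell+1,b;k-1,a),
\]
since the product $F(a,k-1)F(b,\ell+1)$ cancels on the right. The left-hand side is the polynomial of the theorem. Lemma~\ref{lem:key} applies to the first term on the right because $a\ge b$ and $k\le \ell+1$, and to the second because $\ell+1\ge k-1$ and $b\le a+1$.
\end{proof}

We illustrate the argument in a small case.

\begin{example*}
Take $n=3$ and $k=\ell=1$, and write $u=1+t$. Then
\[
F(2,1)=1+uq+uq^2,\qquad F(2,2)=1+uq+2uq^2+u^2q^3+uq^4.
\]
The difference $F(2,1)^2-F(3,0)F(1,2)$ is the sum of
\[
\Delta(2,2;0,2)=F(2,2)-F(2,1)=uq^2+u^2q^3+uq^4
\]
and
\begin{align*}
\Delta(2,1;2,1)&=\Delta(2,1;1,1)+q^2\Delta(2,1;2,0)+tq^2\Delta(2,1;1,0)\\
&=(uq+u^2q^2+u^2q^3)+0+tuq^4.
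\end{align*}
\end{example*}

The inequality $\Delta(n-k,k;n-\ell,\ell)\succeq0$ is the companion result \cite[Theorem 6.2]{DK2}. Taking instead $a=b$ and $k=\ell$ in Lemma~\ref{lem:key}, and $k=\ell$ in Theorem~\ref{thm:main}, we recover log concavity in two directions.

\begin{corollary}
For all positive integers $m$ and $k$,
\begin{align*}
F(m,k)^2&\succeq F(m,k-1)F(m,k+1),\\
F(m,k)^2&\succeq F(m+1,k-1)F(m-1,k+1).
\end{align*}
\end{corollary}

At $q=t=1$, this says that the rows and the antidiagonals of the array of Delannoy numbers are log concave.

\section{A refinement by powers of $q$}\label{sec:shift}

For $r\ge0$, put
\[
\Delta_r(a,k;b,\ell):=F(a,k)F(b,\ell)-q^rF(a,k-1)F(b,\ell+1).
\]
By symmetry, \eqref{eq:pascal} can also be written as
\begin{equation}\label{eq:pascal2}
F(m,n)=F(m,n-1)+q^nF(m-1,n)+tq^nF(m-1,n-1).
\end{equation}

\begin{lemma}\label{lem:shift}
If $0\le r\le a-b$ and $k\le\ell+1$, then $\Delta_r(a,k;b,\ell)\succeq0$.
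\end{lemma}

\begin{proof}
The case $r=0$ is Lemma~\ref{lem:key}, and the cases $k\le0$ and $b<0$ are clear as before. Otherwise $a,k,r\ge1$, and applying \eqref{eq:pascal2} to $F(a,k)$ and $F(a,k-1)$ gives
\begin{align*}
\Delta_r(a,k;b,\ell)={}&\Delta_r(a,k-1;b,\ell)+q^k\Delta_{r-1}(a-1,k;b,\ell)\\
&+tq^k\Delta_{r-1}(a-1,k-1;b,\ell).
\end{align*}
Each term on the right satisfies the hypotheses, so we conclude by induction on $k+r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Let $a=n-k$ and $b=n-\ell$. Write $r=i+j$ with $0\le i\le\ell-k$ and $0\le j\le\ell-k+2$. The polynomial of the theorem equals
\[
\Delta_i(a,k;b,\ell)+q^i\Delta_j(\ell+1,b;k-1,a),
\]
and Lemma~\ref{lem:shift} applies to both terms.

For the last assertion, set $t=0$, so that $F(m,n)$ has degree $mn$ in $q$. The degree of $F(a,k)F(b,\ell)$ then exceeds that of $F(a+1,k-1)F(b-1,\ell+1)$ by exactly $2(\ell-k+1)$. For larger $r$, the difference therefore has a negative leading coefficient.
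\end{proof}

\section{The finite theta function}\label{sec:theta}

In this section $t=1$, and all series are formal power series in $z$. The series $f(z)$ evaluated below is a classical special case of the Rogers--Fine identity. We evaluate it directly by a functional equation, in the manner of Fine \cite{Fine}.

\begin{proof}[Proof of Theorem \ref{thm:theta}]
Let
\[
T_m(z):=\sum_{k\ge0}(-1)^kF(m,k)z^{m+k},\qquad S(z):=\sum_{m\ge0}T_m(z).
\]
The sum in the theorem is the coefficient of $z^n$ in $S(z)$. We have $T_0(z)=1/(1+z)$, and \eqref{eq:pascal} gives
\begin{equation}\label{eq:T}
(1+zq^m)T_m(z)=z(1-zq^m)T_{m-1}(z)\qquad(m\ge1).
\end{equation}
Hence $T_m(z)=z^m(zq)_m/(-z)_{m+1}$. This product shows that
\[
W(z):=\sum_{m\ge1}q^mT_m(z)=\frac{qz(1-qz)}{1+z}\sum_{m\ge1}T_{m-1}(qz)=\frac{qz(1-qz)}{1+z}\,S(qz).
\]
On the other hand, summing \eqref{eq:T} over $m\ge1$ gives
\[
(1-z)S(z)+z(1+qz)W(z)=\frac{1-qz^2}{1+z}.
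\]
Eliminating $W(z)$, we see that $f(z):=(1-z^2)S(z)$ satisfies
\[
f(z)=1-qz^2-qz^2f(qz).
\]
Its coefficients are therefore $f_0=1$, $f_1=0$, $f_2=-2q$, and $f_n=-q^{n-1}f_{n-2}$ for $n\ge3$. Thus
\[
S(z)=\frac{1}{1-z^2}\Bigl(1+2\sum_{j\ge1}(-1)^jq^{j^2}z^{2j}\Bigr),
\]
and the theorem follows on taking the coefficient of $z^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brenti}
F. Brenti, \emph{Combinatorics and total positivity}, J. Combin. Theory Ser. A {\bf 71} (1995), 175--218.

\bibitem{Butler}
L. M. Butler, \emph{The $q$-log-concavity of $q$-binomial coefficients}, J. Combin. Theory Ser. A {\bf 54} (1990), 54--63.

\bibitem{CL}
S. Corteel and J. Lovejoy, \emph{Overpartitions}, Trans. Amer. Math. Soc. {\bf 356} (2004), 1623--1635.

\bibitem{CZ}
Y.-J. Cui and B.-X. Zhu, \emph{Total positivity from a kind of lattice paths}, arXiv:2308.05167.

\bibitem{DK1}
J. Dousse and B. Kim, \emph{An overpartition analogue of the $q$-binomial coefficients}, Ramanujan J. {\bf 42} (2017), 267--283.

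\bibitem{DK2}
J. Dousse and B. Kim, \emph{An overpartition analogue of $q$-binomial coefficients, II: combinatorial proofs and $(q,t)$-log concavity}, arXiv:1701.07915.

\bibitem{Fine}
N. J. Fine, \emph{Basic Hypergeometric Series and Applications}, American Mathematical Society, Providence, RI, 1988.

\bibitem{GA}
Y. Ghemit and M. Ahmia, \emph{Overpartition analogues of $q$-bi$^s$nomial coefficients: basic properties and log-concavity}, Ramanujan J. (2023).

\bibitem{Ji}
K. Q. Ji, \emph{The $q$-log-concavity and unimodality of $q$-Kaplansky numbers}, arXiv:2111.03369.

\bibitem{KAAM}
A. Kessouri, M. Ahmia, H. Arslan and S. Mesbahi, \emph{Combinatorics of $q$-Mahonian numbers of type $B$ and log-concavity}, arXiv:2408.02424.

\bibitem{Kratt}
C. Krattenthaler, \emph{On the $q$-log-concavity of Gaussian binomial coefficients}, Monatsh. Math. {\bf 107} (1989), 333--339.

\bibitem{Sagan}
B. E. Sagan, \emph{Inductive proofs of $q$-log concavity}, Discrete Math. {\bf 99} (1992), 289--306.

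\end{thebibliography}

\end{document}
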